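\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\unif}{\boldsymbol{1}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\defeq}{\coloneqq}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\hat}{\widehat}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
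\numberwithin{equation}{section}

\title{A short proof of ergodicity for McKean--Vlasov equations\\ with transport noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gess, Gvalani and Martini showed that, under sufficiently strong divergence-free transport noise, the Dirac mass at the uniform state is the only invariant probability measure of the McKean--Vlasov equation on the torus. We give a short, self-contained proof based on It\^o's formula, Girsanov's theorem and an elementary inequality on the lattice. It applies to all square-summable, radially symmetric noise coefficients and gives a dimension-free threshold which is at least as good as the original one.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
This paper concerns the invariant measures of the Stratonovich SPDE
\begin{equation}\label{eq:SPDE}
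\partial_t\rho=\Delta\rho+\nabla\cdot(\rho(\nabla W*\rho))+\sqrt2K\,\nabla\cdot(\rho\circ\xi)
\end{equation}
on $\T^d=\R^d/\Z^d$, $d\geq2$. Here $W$ is an \emph{interaction potential}, $K>0$ is the \emph{noise intensity}, and $\xi$ is an incompressible Gaussian velocity field, white in time. The state space is the set $\bar L^2(\T^d)$ of square-integrable probability densities. Equations of this type describe the mean-field limit of interacting particles carried by a common random flow~\cite{CF}.

\paragraph{Phase transitions and the uniqueness problem.}
The uniform state $\unif\equiv1$ solves~\eqref{eq:SPDE} for every $K$. For $K=0$ it may be unstable and may coexist with other steady states~\cite{CP,CGPS}. Gess, Gvalani and Martini proved that strong noise removes this multiplicity. Informally, their result reads as follows.

\begin{theorem}[\cite{GGM}]
If $W$ and $\xi$ are regular enough, $\xi$ is non-trivial with radially symmetric coefficients, and $K$ exceeds an explicit threshold, then $\delta_{\unif}$ is the only invariant probability measure of~\eqref{eq:SPDE}.
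\end{theorem}

Our aim is to prove this by a direct argument. The exact statements are Theorem~\ref{thm:main} and Corollary~\ref{cor:GGM}.

\paragraph{The energy spectrum.}
The mechanism is visible in the mean energies $\E\abs{\hat\rho_t(k)}^2$ of the Fourier modes. The noise moves them by a symmetric random walk on $\Z^d\setminus\{0\}$, whose generator has a spectral gap of order $K^2$. Near $\unif$, the drift amplifies them at a rate that is bounded above independently of $K$. The threshold expresses that the gap exceeds this rate.

\paragraph{Comments on the literature.}
Stabilisation of linear systems by noise was studied in~\cite{ACW} in finite dimensions and in~\cite{GY,LTZ} for transport noise. The closest work to ours is~\cite{GGM}, which contains the only earlier proof of the theorem known to us. We retain its guiding principle that an attracting state which can be reached from everywhere excludes other invariant measures. This principle is also familiar from the theory of stochastic extinction, see for example~\cite{FS}.

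The equation for the energy spectrum of a passive scalar can be found in~\cite[Lem.~2]{Gal}. The idea of estimating the spectrum in $\ell^p$ by a discrete Poincar\'e inequality is due to Luo, Tang and Zhao~\cite{LTZ}, whose mixing and dissipation theorems are inputs to~\cite{GGM}. Rowan~\cite{Row} proved weighted inequalities of this kind, and Luo and Tang~\cite{LT} applied the method to nonlinear fluid equations. We use it with $p=2$ and give our own short proof of the inequality that we need.

Stopping a solution when it leaves a small ball is a classical way of proving stability in probability~\cite{Kha}. Making the drift negligible by a large control over a short time is standard in control theory~\cite{GHM} and is also done in~\cite{GGM}. The averaging effect of a shear flow, which we use in Lemma~\ref{lem:reach}, is the classical phenomenon of phase mixing.

\section{Statement of the main result}\label{sec:main}
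We adopt the noise and the normalisation of~\cite{GGM}. Write $\Z^d_0\defeq\Z^d\setminus\{0\}$ and $e_k(x)\defeq\mathrm e^{2\pi\mathrm ik\cdot x}$. Let $\theta\in\ell^2(\Z^d_0)$ be real and \emph{radially symmetric}, meaning that $\theta_l$ depends only on $\abs l$, and set
\begin{equation}\label{eq:noise}
\xi(t,x)\defeq\sum_{l\in\Z^d_0}\sum_{j=1}^{d-1}\theta_l\,a_l^{(j)}e_l(x)\,\dot B^{(j)}(t,l)\,.
\end{equation}
The vectors $a_l^{(j)}=a_{-l}^{(j)}$ form an orthonormal basis of $l^\perp$. The $B^{(j)}(\cdot,l)$ are complex Brownian motions with $\E\abs{B^{(j)}(t,l)}^2=t$, independent apart from the constraint $B^{(j)}(\cdot,-l)=\overline{B^{(j)}(\cdot,l)}$. Up to a factor $4\pi^2$, the $k$-th mode of the deterministic equation linearised at $\unif$ grows at the rate
\[
\lambda_k\defeq-\abs k^2\bigl(1+\Re\hat W(k)\bigr)\,,\qquad k\in\Z^d_0\,.
\]

\begin{theorem}\label{thm:main}
Let $d\geq2$, $W\in C^2(\T^d)$ and $K>0$, and let $\theta\in\ell^2(\Z^d_0)$ be non-trivial and radially symmetric. If
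\begin{equation}\label{eq:threshold}
\max_{k\in\Z^d_0}\lambda_k<\frac1{64}K^2\norm\theta_{\ell^2}^2\,,
\end{equation}
then $\delta_{\unif}$ is the unique invariant probability measure of~\eqref{eq:SPDE} on $\bar L^2(\T^d)$.
\end{theorem}

To compare with~\cite{GGM}, put $\norm\theta_{h^\beta}^2\defeq\sum_l\abs l^{2\beta}\theta_l^2$ and, for $\eta\in(0,1)$,
\[
C_W^{(\eta)}\defeq\max_{k\in\Z^d_0}\abs k^2\bigl(-\eta-\Re\hat W(k)\bigr)_+\,,\qquad
C_2\defeq\frac1{64}\,,\quad C_3\defeq\frac1{80}\,,\quad C_d\defeq\frac{d-3}{10d^2}\ \ (d\geq4)\,.
\]
These are the constants of that paper, in which $\hat W$ is treated as real.

\begin{corollary}[{\cite[Thm.~2.1]{GGM}}]\label{cor:GGM}
Let $d\geq2$, $W\in C^2(\T^d)$, $\eta\in(0,1)$, $\beta>4$ and $K>0$, and let $\theta\in h^\beta(\Z^d_0)$ be non-trivial and radially symmetric. If $C_W^{(\eta)}-(1-\eta)<\norm\theta_{h^{-1}}^2C_dK^2$, then $\delta_{\unif}$ is the unique invariant probability measure of~\eqref{eq:SPDE}.
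\end{corollary}
\begin{proof}
We have $\lambda_k\leq C_W^{(\eta)}-(1-\eta)\abs k^2\leq C_W^{(\eta)}-(1-\eta)$, while $C_d\leq1/64$ and $\norm\theta_{h^{-1}}\leq\norm\theta_{\ell^2}$. Hence~\eqref{eq:threshold} holds.
\end{proof}

\paragraph{Technical obstructions.}
Transport preserves the $L^2$-norm, so by itself it can bring a density close to $\unif$ only in a weak norm. Moreover, stability has to be transferred from the linearised equation to the nonlinear one. In~\cite{GGM}, this transfer is made by constructing a random dynamical system and applying a stable manifold theorem in $L^2$. Weak neighbourhoods of $\unif$ are reached by combining an almost-sure mixing theorem with Wong--Zakai and support theorems from rough path theory. A regularisation argument then connects the two topologies. We need none of these steps, because we prove stability directly in $H^{-1}$ and steer with one explicit shear flow at a time.

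\paragraph{Strategy of proof.}
Suppose that there is a second invariant measure $\mu$. After conditioning, we may assume that $\mu(\{\unif\})=0$. By Girsanov's theorem, the $H^{-1}$-support of $\mu$ is preserved by each shear flow in the noise. Long shears average a density along their direction, so the support contains $\unif$. We then start the solution near $\unif$, stop it when it leaves a small $H^{-1}$-ball, and integrate its energy spectrum in time. A single $\ell^2$-estimate shows that, with positive probability, the solution is never stopped and the energy of every mode is integrable over $[0,\infty)$. This is impossible if its law is $\mu$ at all times.

\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} fixes the notions of solution and invariant measure, and Section~\ref{sec:apriori} records two consequences of It\^o's formula. Theorem~\ref{thm:main} is proved in Section~\ref{sec:unique}.

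\section{Preliminaries and notation}\label{sec:prelim}
From now on $d$, $W$, $K$ and $\theta$ are as in Theorem~\ref{thm:main}. We write $\ip{u,v}\defeq\int_{\T^d}uv\,\dd x$ and $\hat u(k)\defeq\ip{u,e_{-k}}$, and $\norm\cdot$ is the norm of $L^2(\T^d)$. For mean-free $u$ and any $R>0$,
\begin{equation}\label{eq:tail}
\norm u_{-1}^2\defeq\sum_{k\in\Z^d_0}\abs k^{-2}\abs{\hat u(k)}^2\leq\sum_{0<\abs k\leq R}\abs{\hat u(k)}^2+R^{-2}\norm u^2\,.
\end{equation}
Let $P_l=\sum_ja_l^{(j)}\otimes a_l^{(j)}$ be the orthogonal projection onto $l^\perp$. Then
\begin{equation}\label{eq:isotropy}
\sum_{l\in\Z^d_0}\theta_l^2P_l=\frac{d-1}d\norm\theta_{\ell^2}^2\,\mathrm{Id}\,,
\end{equation}
because the left-hand side commutes with all signed permutation matrices and has trace $(d-1)\norm\theta_{\ell^2}^2$.

Pairing $l$ with $-l$ in~\eqref{eq:noise} gives $\sqrt2K\xi=\sum_n\sigma_n\dot B^n$, where the $B^n$ are independent real Brownian motions and the $\sigma_n$ enumerate the divergence-free fields
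\begin{equation}\label{eq:fields}
2K\theta_la_l^{(j)}\cos(2\pi l\cdot x)\,,\qquad2K\theta_la_l^{(j)}\sin(2\pi l\cdot x)\,,
\end{equation}
with one $l$ taken from each pair $\{l,-l\}$. By~\eqref{eq:isotropy},
\[
\sum_n\sigma_n\otimes\sigma_n=2\nu\,\mathrm{Id}\,,\qquad\nu\defeq\frac{d-1}dK^2\norm\theta_{\ell^2}^2\,,
\]
so the It\^o correction in~\eqref{eq:SPDE} is $\nu\Delta\rho$.

\begin{definition}\label{def:solution}
A \emph{solution} of~\eqref{eq:SPDE}, on a filtered probability space carrying independent $(\mathcal F_t)$-Brownian motions $B^n$, is an adapted process $\rho$ with paths in $C([0,\infty);\bar L^2)\cap L^2_{\mathrm{loc}}([0,\infty);H^1)$ such that, for all smooth $\psi$,
\begin{equation}\label{eq:weak}
\dd\ip{\rho,\psi}=\ip{\rho,(1+\nu)\Delta\psi-(\nabla W*\rho)\cdot\nabla\psi}\,\dd t-\sum_n\ip{\rho,\sigma_n\cdot\nabla\psi}\,\dd B^n\,.
\end{equation}
A Borel probability measure $\mu$ on $\bar L^2(\T^d)$ is \emph{invariant} if there is a solution with \emph{constant law} $\mu$, that is, with $\rho_t\sim\mu$ for every $t\geq0$.
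\end{definition}

An invariant measure of the Markov semigroup, as considered in~\cite{GGM}, is invariant in this sense: take $\rho_0\sim\mu$ independent of the noise. Our proof works with a single given solution, so it uses neither well-posedness nor the Markov property. As usual, \eqref{eq:weak} extends to smooth time-dependent $\psi$, with the additional term $\ip{\rho,\partial_t\psi}\,\dd t$.

We use It\^o's formula for the squared norm in the following form (\cite[Thm.~4.2.5]{LR} and localisation). Suppose that $\dd u=b\,\dd t+\sum_ng_n\,\dd B^n$ with $u_0\in L^2$, where $u$, $b$ and $(g_n)$ are progressively measurable and almost surely locally square-integrable in time with values in $H^1$, $H^{-1}$ and $\ell^2(L^2)$, respectively. Then
\begin{equation}\label{eq:ito}
\dd\norm u^2=\Bigl(2\ip{b,u}+\sum_n\norm{g_n}^2\Bigr)\dd t+2\sum_n\ip{u,g_n}\,\dd B^n\,.
\end{equation}

Given a solution $\rho$, we always write
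\[
f_t\defeq\rho_t-\unif\,,\qquad U_k(t)\defeq\abs{\hat f_t(k)}^2\,,\quad k\in\Z^d\,.
\]
As $\rho_t$ is a probability density, $U_k\leq1$ for all $k$, and $U_k=0$ for $k=0$.

\section{A priori estimates for the SPDE}\label{sec:apriori}
\subsection{The energy inequality}
The noise does not enter the $L^2$-balance. This confines every invariant measure to a ball and allows us to discard its mass at $\unif$.

\begin{lemma}\label{lem:energy}
There is a constant $M=M(d,W)$ such that every solution with constant law $\mu$ has the following properties.
\begin{enumerate}
\item[(i)] Almost surely $\sup_{t\geq0}\norm{f_t}^2\leq M$. Moreover, $\E\int_0^T\norm{\nabla f_t}^2\,\dd t<\infty$ for all $T>0$.
\item[(ii)] If $\mu\neq\delta_{\unif}$, then $\mu$ conditioned on the complement of $\{\unif\}$ is invariant.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply~\eqref{eq:ito} to $f$, with $g_n=\sigma_n\cdot\nabla f$. Since $\ip{f,g_n}=0$ and $\sum_n\norm{g_n}^2=2\nu\norm{\nabla f}^2$, we get
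\begin{equation}\label{eq:energy}
\frac{\dd}{\dd t}\norm f^2=-2\norm{\nabla f}^2-2\ip{\nabla f,\,f\,(\nabla W*\rho)+\nabla W*f}\leq-\norm{\nabla f}^2+L\norm f^2\,,
\end{equation}
where $L\defeq4\norm{\nabla W}_\infty^2$. Using $U_k\leq1$, we deduce
\[
\frac{\dd}{\dd t}\norm f^2+\norm f^2\leq M\defeq\sum_{k\in\Z^d_0}\bigl(L+1-4\pi^2\abs k^2\bigr)_+\,.
\]
Thus $(\norm{f_t}^2-M)_+\leq\mathrm e^{-t}(\norm{f_0}^2-M)_+$. The left-hand side is continuous in $t$, has constant law and tends to zero, so it vanishes identically. Integrating~\eqref{eq:energy} completes the proof of~(i).

By~\eqref{eq:energy} and Gronwall's inequality, $\{\rho_0=\unif\}\subset\{\rho_t=\unif\}$ up to a null set. These events have equal probability, so they coincide almost surely. Conditioning $\PP$ on $\{\rho_0\neq\unif\}\in\mathcal F_0$ therefore gives a solution whose constant law is the measure in~(ii).
\end{proof}

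\subsection{The energy spectrum}
For bounded $Z\colon\Z^d\to\R$, define
\[
(GZ)_k\defeq\sum_{l\in\Z^d_0}\theta_l^2\abs{P_lk}^2(Z_{k+l}-Z_k)\,,\qquad(w*Z)_k\defeq\sum_{l\in\Z^d_0}w_lZ_{k-l}\,,\qquad w_l\defeq\abs l^4\abs{\hat W(l)}^2\,.
\]
The operator $G$ generates the random walk mentioned in the introduction. The sequence $w$ is summable because $\Delta W\in L^2(\T^d)$.

\begin{lemma}\label{lem:spectrum}
For every solution and every $k\in\Z^d_0$ there is a martingale $m_k$ such that
\[
\dd U_k=8\pi^2\bigl(K^2(GU)_k+\lambda_kU_k+R_k\bigr)\dd t+\dd m_k\,,\qquad\abs{R_k}\leq\norm f_{-1}\bigl(\abs k^2U_k+(w*U)_k\bigr)\,.
\]
\end{lemma}
\begin{proof}
Take $\psi=e_{-k}$ in~\eqref{eq:weak}. The drift of $\hat f(k)$ is
\[
-4\pi^2\Bigl(\abs k^2\bigl(1+\nu+\hat W(k)\bigr)\hat f(k)+N_k\Bigr)\,,\qquad N_k\defeq\sum_{l\in\Z^d_0}(k\cdot l)\hat W(l)\hat f(l)\hat f(k-l)\,.
\]
By~\eqref{eq:fields}, and since $P_lk=0$ for $l=\pm k$, its quadratic variation has the bounded density
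\[
\sum_n\abs{\ip{\rho,\sigma_n\cdot\nabla e_{-k}}}^2=8\pi^2K^2\sum_{l\in\Z^d_0}\theta_l^2\abs{P_lk}^2U_{k+l}\,.
\]
Moreover, $\nu\abs k^2=K^2\sum_l\theta_l^2\abs{P_lk}^2$ by~\eqref{eq:isotropy}. It\^o's formula now gives the equation, with $R_k=-\Re\bigl(\overline{\hat f(k)}N_k\bigr)$. The bound on $R_k$ follows from Young's inequality and the Cauchy--Schwarz estimate
\[
\abs{N_k}\leq\abs k\sum_{l\in\Z^d_0}\frac{\abs{\hat f(l)}}{\abs l}\,w_l^{1/2}\abs{\hat f(k-l)}\leq\abs k\,\norm f_{-1}(w*U)_k^{1/2}\,.\qedhere
\]
\end{proof}

\section{Uniqueness of the invariant probability measure}\label{sec:unique}
We first bound the spectral gap of $G$ and deduce the local stability of $\unif$. We then show that every invariant measure charges all $H^{-1}$-neighbourhoods of $\unif$, and combine the two facts.

\subsection{A Poincar\'e inequality on the lattice}
The following inequality is of the type introduced in~\cite{LTZ}. We prove it by estimating the maximum of $Z^2$ on each straight line in direction $l$ and averaging over $l$. The particular fractions serve only to reach the constant $1/64$.

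\begin{lemma}\label{lem:poincare}
Let $Z\colon\Z^d\to\R$ satisfy $Z_0=0$ and $\sum_k\abs k^2Z_k^2<\infty$. Then
\[
-\sum_kZ_k(GZ)_k=\frac12\sum_{k,l}\theta_l^2\abs{P_lk}^2(Z_{k+l}-Z_k)^2\geq\frac1{64}\norm\theta_{\ell^2}^2\sum_kZ_k^2\,.
\]
\end{lemma}
\begin{proof}
Since $P_l(k+l)=P_lk$, we have $\abs{P_lk}\leq\min(\abs k,\abs{k+l})$. Hence all sums converge absolutely, and the identity follows by expanding the square and shifting $k$.

Fix $l\in\Z^d_0$ and a line $\Gamma=k_0+\Z l$ on which the constant value $r\defeq\abs{P_lk}$ is positive. For $k\in\Gamma$, let $I_k\subset\R$ be the open interval of length one centred at $k\cdot l/\abs l$. These intervals are disjoint because $\abs l\geq1$, and
\[
\int_{I_k}(r^2+x^2)\,\dd x=\abs k^2+\frac1{12}\leq\frac{13}{12}\abs k^2\,.
\]
Jensen's inequality for $y\mapsto1/y$ on each $I_k$ therefore gives
\[
\sum_{k\in\Gamma}\Bigl(\frac{12}{13}\frac{r^2}{\abs k^2}-\frac1{10}\Bigr)_+\leq\int_\R\Bigl(\frac{r^2}{r^2+x^2}-\frac1{10}\Bigr)_+\dd x=\Bigl(2\arctan3-\frac35\Bigr)r\leq2r\,.
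\]
As $Z$ tends to zero at both ends of $\Gamma$, it follows that
\begin{align*}
\sum_{k\in\Gamma}\Bigl(\frac{12}{13}\frac{r^2}{\abs k^2}-\frac1{10}\Bigr)Z_k^2\leq2r\max_\Gamma Z^2&\leq r\sum_{k\in\Gamma}\abs{Z_{k+l}^2-Z_k^2}\\
&\leq5r^2\sum_{k\in\Gamma}(Z_{k+l}-Z_k)^2+\frac15\sum_{k\in\Gamma}Z_k^2\,,
\end{align*}
where the last step uses $r\abs{a^2-b^2}\leq5r^2(a-b)^2+\frac1{10}(a^2+b^2)$. Summing over the lines, we obtain
\[
\sum_{k\in\Z^d_0}\Bigl(\frac{12}{13}\frac{\abs{P_lk}^2}{\abs k^2}-\frac3{10}\Bigr)Z_k^2\leq5\sum_k\abs{P_lk}^2(Z_{k+l}-Z_k)^2\,.
\]
Here the points with $P_lk=0$ may be included, as their contribution on the left is non-positive. Now multiply by $\theta_l^2/10$ and sum over $l$. By~\eqref{eq:isotropy} and $\frac{d-1}d\geq\frac12$, this proves the inequality with the constant $\frac1{10}\bigl(\frac6{13}-\frac3{10}\bigr)=\frac{21}{1300}>\frac1{64}$.
\end{proof}

\subsection{Local stability}
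The next lemma is the only step that uses the size condition~\eqref{eq:threshold}.

\begin{lemma}\label{lem:stable}
Let $\rho$ be a solution with constant law such that the event $A_\eps\defeq\{\norm{f_0}_{-1}<\eps\}$ has positive probability for every $\eps>0$. Then there is an event $\Omega_*$ with
\[
\PP(\Omega_*)>0\qquad\text{and}\qquad\sup_{k\in\Z^d_0}\int_0^\infty\E\bigl[\ind_{\Omega_*}U_k(t)\bigr]\,\dd t<\infty\,.
\]
\end{lemma}
\begin{proof}
By~\eqref{eq:threshold}, and since $\lambda_k/\abs k^2\to-1$ as $\abs k\to\infty$, there is $\gamma>0$ such that
\begin{equation}\label{eq:gamma}
\lambda_k-\frac1{64}K^2\norm\theta_{\ell^2}^2\leq-2\gamma\abs k^2\,,\qquad k\in\Z^d_0\,.
\end{equation}
Set $\delta\defeq\gamma/(1+\norm w_{\ell^1})$ and $\tau\defeq\inf\{t\geq0:\norm{f_t}_{-1}\geq\delta\}$. For $\eps\in(0,1)$, let $\PP_\eps$ and $\E_\eps$ denote probability and expectation conditional on $A_\eps\in\mathcal F_0$. For $T>0$, put
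\[
X_k\defeq\E_\eps U_k(0)\,,\qquad Y_k\defeq\E_\eps U_k(\tau\wedge T)\,,\qquad Z_k\defeq8\pi^2\,\E_\eps\int_0^{\tau\wedge T}U_k(t)\,\dd t\,.
\]
Lemma~\ref{lem:spectrum} and optional stopping give, for $k\in\Z^d_0$,
\begin{equation}\label{eq:balance}
0\leq Y_k\leq X_k+K^2(GZ)_k+\lambda_kZ_k+\delta\bigl(\abs k^2Z_k+(w*Z)_k\bigr)\,.
\end{equation}
We use this inequality twice.

\emph{Step 1 (the integrated spectrum is small):}
By Lemma~\ref{lem:energy}(i), $\sum_k\abs k^2Z_k$ is finite, and hence so is $\sum_k\abs k^2Z_k^2$. Multiply~\eqref{eq:balance} by $Z_k\geq0$ and sum over $k$. By Lemma~\ref{lem:poincare} and~\eqref{eq:gamma}, the terms with $G$ and $\lambda_k$ contribute at most $-2\gamma\sum_k\abs k^2Z_k^2$. By Young's convolution inequality, the term with $\delta$ contributes at most $\gamma\sum_k\abs k^2Z_k^2$. Therefore
\[
\gamma\sum_{k\in\Z^d_0}\abs k^2Z_k^2\leq\sum_{k\in\Z^d_0}X_kZ_k\leq\Bigl(\sum_{k\in\Z^d_0}\abs k^{-2}X_k^2\Bigr)^{1/2}\Bigl(\sum_{k\in\Z^d_0}\abs k^2Z_k^2\Bigr)^{1/2}\,.
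\]
Since $X_k\leq1$, the first factor is at most $(\E_\eps\norm{f_0}_{-1}^2)^{1/2}\leq\eps$. Thus, for every $T$,
\begin{equation}\label{eq:Zsmall}
\sup_kZ_k\leq\eps/\gamma\,.
\end{equation}

\emph{Step 2 (exit is unlikely):}
Inserting~\eqref{eq:Zsmall} and $X_k\leq\abs k^2\eps^2$ into~\eqref{eq:balance} gives $Y_k\leq C\eps\abs k^2$, with $C$ independent of $k$, $\eps$ and $T$. By~\eqref{eq:tail} and Lemma~\ref{lem:energy}(i),
\[
\delta^2\,\PP_\eps(\tau\leq T)\leq\E_\eps\norm{f_{\tau\wedge T}}_{-1}^2\leq C\eps\sum_{\abs k\leq R}\abs k^2+\frac M{R^2}\,.
\]
Choose first $R$ and then $\eps$ so that the right-hand side is at most $\delta^2/2$. Letting $T\to\infty$ shows that $\Omega_*\defeq A_\eps\cap\{\tau=\infty\}$ has positive probability. Letting $T\to\infty$ in~\eqref{eq:Zsmall} gives the asserted bound.
\end{proof}

\subsection{Reachability}
We now show that the hypothesis of Lemma~\ref{lem:stable} is always satisfied.

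\begin{lemma}\label{lem:reach}
If $\rho$ is a solution with constant law $\mu$, then $\PP(\norm{f_0}_{-1}<\eps)>0$ for every $\eps>0$.
\end{lemma}
\begin{proof}
Equip $\X\defeq\{g\in\bar L^2(\T^d):\norm{g-\unif}^2\leq M\}$ with the metric $\norm{g-g'}_{-1}$. By~\eqref{eq:tail}, convergence in $\X$ is the same as convergence of every Fourier coefficient, and hence as weak convergence in $L^2$. In particular, $\X$ is compact. By Lemma~\ref{lem:energy}(i), $\mu(\X)=1$. Let $S$ be the support of $\mu$ in $\X$, a closed set of full measure. We have to show that $\unif\in S$.

Each field $\sigma=\sigma_m$ in~\eqref{eq:fields} is constant along its own direction, so its flow is the volume-preserving shear $\varphi_s(x)=x+s\sigma(x)$.

\emph{Step 1 (shears preserve the support):}
Fix $g\in S$ and $s\in\R$. We claim that $g\circ\varphi_s\in S$. For $h\in(0,1)$, the event $A\defeq\{\norm{\rho_0-g}_{-1}<h\}\in\mathcal F_0$ has positive probability. Define the probability measure
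\[
\dd\Q\defeq\frac{\ind_A}{\PP(A)}\exp\Bigl(\frac shB^m_h-\frac{s^2}{2h}\Bigr)\,\dd\PP\,.
\]
By Girsanov's theorem, $\tilde B^m_t\defeq B^m_t-st/h$ and $\tilde B^n\defeq B^n$, $n\neq m$, are independent $(\mathcal F_t)$-Brownian motions on $[0,h]$ under $\Q$.

For $k\in\Z^d_0$, test the equation with $\psi_t\defeq e_{-k}\circ\varphi_{s(t/h-1)}$, $t\in[0,h]$. This function satisfies $\partial_t\psi=\frac sh\,\sigma\cdot\nabla\psi$, so the additional term in~\eqref{eq:weak} exactly turns $B^m$ into $\tilde B^m$:
\begin{align*}
\hat\rho_h(k)-\ip{\rho_0,\psi_0}&=\int_0^h\ip{\rho_t,(1+\nu)\Delta\psi_t-(\nabla W*\rho_t)\cdot\nabla\psi_t}\,\dd t\\
&\quad-\sum_n\int_0^h\ip{\rho_t,\sigma_n\cdot\nabla\psi_t}\,\dd\tilde B^n_t\,.
\end{align*}
The functions $\psi_t$ are bounded in $C^2(\T^d)$ uniformly in $t$ and $h$, and $\rho_t$ is a probability density. Hence the first integrand and the sum $\sum_n\abs{\ip{\rho_t,\sigma_n\cdot\nabla\psi_t}}^2\leq2\nu\norm{\nabla\psi_t}_\infty^2$ are bounded by deterministic constants independent of $h$. Furthermore, $\abs{\ip{\rho_0-g,\psi_0}}\leq h\norm{\nabla\psi_0}$ on $A$, and $\ip{g,\psi_0}=\hat{g\circ\varphi_s}(k)$. By It\^o's isometry,
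\[
\E_\Q\abs{\hat\rho_h(k)-\hat{g\circ\varphi_s}(k)}^2\leq c_kh\,,
\]
with $c_k$ independent of $h$. Since $\rho_h\in S$ holds $\PP$-a.s., it also holds $\Q$-a.s. As $g\circ\varphi_s\in\X$, we infer from~\eqref{eq:tail} that
\[
\operatorname{dist}(g\circ\varphi_s,S)^2\leq\E_\Q\norm{\rho_h-g\circ\varphi_s}_{-1}^2\leq h\sum_{0<\abs k\leq R}c_k+\frac{4M}{R^2}\,.
\]
The claim follows on letting $h\to0$ and then $R\to\infty$.

\emph{Step 2 (long shears average):}
Let $g\in S$ and $\sigma=a\cos(2\pi l\cdot x)$, where $a=2K\theta_la_l^{(j)}$. A change of variables gives
\[
\hat{g\circ\varphi_s}(k)=\int_{\T^d}g(x)e_{-k}(x)\exp\bigl(2\pi\mathrm i\,s\,(k\cdot a)\cos(2\pi l\cdot x)\bigr)\,\dd x\,.
\]
If $k\cdot a=0$, this equals $\hat g(k)$. Otherwise it tends to zero as $s\to\infty$ by the Riemann--Lebesgue lemma, because the image of the finite measure $g\,e_{-k}\,\dd x$ under $x\mapsto\cos(2\pi l\cdot x)$ is absolutely continuous. By Step~1 and the compactness of $S$, the function $\Pi_ag$ with Fourier coefficients $\hat g(k)\ind_{\{k\cdot a=0\}}$ therefore belongs to $S$.

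By~\eqref{eq:isotropy} and $\theta\neq0$, the vectors $2K\theta_la_l^{(j)}$ span $\R^d$. Choose a basis $b_1,\dots,b_d$ among them. Only $k=0$ is orthogonal to every $b_i$, so $\unif=\Pi_{b_1}\cdots\Pi_{b_d}g\in S$.
\end{proof}

\subsection{Proof of the main result}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The measure $\delta_{\unif}$ is invariant because $\unif$ is a solution. Suppose that there is another invariant measure $\mu$. By Lemma~\ref{lem:energy}(ii), we may assume that $\mu(\{\unif\})=0$. Let $\rho$ be a solution with constant law $\mu$, and set
\[
V_t\defeq\sum_{k\in\Z^d_0}\mathrm e^{-\abs k}U_k(t)\,.
\]
Lemmas~\ref{lem:reach} and~\ref{lem:stable} provide an event $\Omega_*$ with $p\defeq\PP(\Omega_*)>0$ and $\int_0^\infty\E[\ind_{\Omega_*}V_t]\,\dd t<\infty$.

On the other hand, $V_t>0$ almost surely and the law of $V_t$ does not depend on $t$. Hence there is $c>0$ such that $\PP(V_t<c)\leq p/2$ for all $t$. It follows that $\E[\ind_{\Omega_*}V_t]\geq cp/2$ for all $t$, which contradicts the finiteness of the integral.
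\end{proof}

\end{document}
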